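\documentclass{article}

\usepackage{amsmath,amssymb,amsfonts,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Ric}{\mathop{\mathrm{Ric}}\nolimits}
\newcommand{\Ad}{\mathop{\mathrm{Ad}}\nolimits}
\newcommand{\ad}{\mathop{\mathrm{ad}}\nolimits}
\newcommand{\tr}{\mathop{\mathrm{tr}}\nolimits}
\newcommand{\End}{\mathop{\mathrm{End}}\nolimits}
\newcommand{\Hom}{\mathop{\mathrm{Hom}}\nolimits}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fz}{\mathfrak z}
\newcommand{\so}{\mathfrak{so}}
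\newcommand{\su}{\mathfrak{su}}
\newcommand{\ssp}{\mathfrak{sp}}
\newcommand{\VC}{V_{\mathbb C}}

\title{Homogeneous spaces on which the Ricci curvature can always be prescribed}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $G/H$ be an effective homogeneous space of dimension at least~3, with $G$ and $H$ compact and connected. Pulemotov proved that, when $H$ is a maximal connected Lie subgroup of $G$, every nonzero positive-semidefinite invariant tensor field is a positive multiple of the Ricci curvature of an invariant metric. We show that this property characterises maximal subgroups, provided that the dimension of $G/H$ exceeds an absolute constant or the semisimple part of $G$ is not simple. Under the same proviso, we find all the spaces on which the problem is solvable for every positive-definite tensor field. We then discuss low dimensions.
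\end{abstract}

\section{Introduction and statement of the main result}

The purpose of this paper is to determine the compact homogeneous spaces on which the prescribed Ricci curvature problem is solvable for all positive data. Let us review what is known before giving the precise statement.

Consider a compact connected Lie group $G$ and a closed connected subgroup $H$, with Lie algebras $\fg$ and $\fh$. Assume $M=G/H$ is effective and has dimension $n\ge3$. We call a $G$-invariant symmetric (0,2)-tensor field $T$ on $M$ \emph{attainable} if
\begin{align}\label{PRC}
\Ric(g)=cT
\end{align}
for a $G$-invariant Riemannian metric $g$ and a number $c>0$. According to~\cite[Theorem~1.1]{AP16}, every nonzero positive-semidefinite $T$ is attainable if $H$ is a maximal connected Lie subgroup of $G$. The solution is found by maximising the scalar curvature subject to the constraint $\tr_gT=1$.

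Subsequent work on non-maximal subgroups has mostly produced sufficient conditions for attainability. Gould and Pulemotov~\cite{GP}, Pulemotov~\cite{AP20} and Pulemotov and Ziller~\cite{PZ1} gave criteria for the existence of a maximum. Saddle points were constructed in~\cite{PZ2}, and the local invertibility of the Ricci map was studied by Lauret and Will~\cite{LW}. To our knowledge, unattainable positive-definite tensor fields have only been found on special spaces, such as those with two isotropy summands, where the equations can be analysed explicitly; see~\cite[Section~3]{AP16} and the survey~\cite{BP}. The difficulty of deciding whether all positive-definite tensor fields on a given space are attainable is pointed out in~\cite[Section~3]{LW}. There are two reasons for it. The absence of a maximum does not exclude other critical points, and a solution to~\eqref{PRC} may have fewer symmetries than~$T$.

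We say $M$ is \emph{of Berger type} if its fundamental group is finite and its isotropy representation is the sum of a trivial line and an irreducible representation. The sphere $SU(m+1)/SU(m)$ with $m\ge2$ is an example. The following theorem is our main result.

\begin{theorem}\label{thm_main}
There exists an absolute constant $n_0$ such that the following statements hold whenever $n\ge n_0$, and also whenever the Lie algebra $[\fg,\fg]$ is not simple.
\begin{enumerate}
\item
Every nonzero positive-semidefinite $G$-invariant tensor field on $M$ is attainable if and only if $H$ is a maximal connected Lie subgroup of~$G$.
\item
Every positive-definite $G$-invariant tensor field on $M$ is attainable if and only if $H$ is a maximal connected Lie subgroup of $G$ or $M$ is of Berger type.
\end{enumerate}
\end{theorem}

A few comments are in order. The ``if'' parts follow from~\cite{AP16}, and our contribution is the ``only if'' parts. We make no assumptions on the multiplicities in the isotropy representation, and we exclude all invariant solutions rather than just maxima. The theorem leaves out finitely many simple Lie algebras $[\fg,\fg]$. We do not estimate $n_0$, and we do not know whether the first statement holds in all dimensions. The second one does not, because every positive-definite left-invariant tensor field on $SU(2)$ is attainable~\cite{RH84}. Section~\ref{sec_small} settles the case of trivial $H$ in all dimensions.

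The unattainable tensor fields we exhibit are small perturbations of the pullback of the Ricci curvature of $G/K$, where $K$ lies between $H$ and $G$. In Section~\ref{sec_general}, we bound $c$ from above by applying the Bochner formula to the projection $G/H\to G/K$. The idea of using harmonic maps for this purpose is due to DeTurck and Koiso~\cite{DK84}, who worked with the identity map. We also bound $c$ from below by an inequality that refines B\"ohm's observation~\cite{CB15} that the Ricci curvature is nonnegative in the directions where an invariant metric is largest. When these two bounds do not contradict each other, we combine them with spectral gaps of Casimir operators. This is done in Section~\ref{sec_classical}. The same gaps were used in~\cite{LL} to study the stability of Einstein metrics. Section~\ref{sec_proof} shows that a suitable $K$ exists.

\section{Obstructions arising from an intermediate subgroup}\label{sec_general}

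Choose an $\Ad(G)$-invariant scalar product $Q=\langle\cdot,\cdot\rangle$ on $\fg$. Let $\fm$ be the orthogonal complement of $\fh$, and let $B$ be the Killing form. We use $Q$ to identify invariant tensor fields on $M$ with symmetric operators on $\fg$ that vanish on~$\fh$. Traces and norms without subscripts refer to~$Q$, and operators are measured in the Hilbert--Schmidt norm. Given a subspace $\mathfrak u\subset\fg$ with orthonormal basis $(w_j)$, put $\Theta_{\mathfrak u}=-\sum_j(\ad w_j)^2$.

Suppose $g$ is a $G$-invariant metric. Denote the corresponding operator by $x$. Let $y$ be the operator equal to $x^{-1}$ on $\fm$ and to~0 on $\fh$. If $(E_j)$ is a $g$-orthonormal basis of $\fm$ and $X\in\fm$, then
\begin{align}\label{Ric_gen}
\Ric(X,X)=-\frac12B(X,X)-\frac12\sum_j|[X,E_j]|_g^2+\frac14\sum_{j,k}g([E_j,E_k],X)^2;
\end{align}
see~\cite[Corollary~7.38]{AB87}. Fix an orthonormal basis $(e_i)$ of $\fg$ such that $xe_i=x_ie_i$. To each unordered triple of indices $I=\{i,j,k\}$, assign the weight $w_I=\langle[e_i,e_j],e_k\rangle^2$. Clearly, $\sum_{I\ni i}w_I=-\frac12B(e_i,e_i)$. If $w_I\ne0$ and $e_i\in\fh$, then $x_j=x_k$. For $e_i\in\fm$, formula~\eqref{Ric_gen} becomes
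\begin{align}\label{Ric_triples}
\Ric(e_i,e_i)=\sum_{I\ni i}w_Ir_i^I,\qquad r_i^I=\frac{x_i^2-(x_j-x_k)^2}{2x_jx_k},
\end{align}
with the convention that $r_i^I=1$ if $e_j$ or $e_k$ lies in $\fh$. In particular, the normal metric induced by $Q$ satisfies
\begin{align}\label{Ric_normal}
\Ric(Q)(X,X)=-\frac14B(X,X)+\frac12\langle\Theta_{\fh}X,X\rangle,\qquad X\in\fm.
\end{align}
We write $S_Q(G/H)$ for its scalar curvature. Let $x_I^+$ and $x_I^-$ be the largest and the smallest of $x_i,x_j,x_k$. Put $\delta_I=1-x_I^-/x_I^+$ if $x_I^+>0$, and $\delta_I=0$ otherwise.

\begin{lemma}\label{lem_trace}
Every $G$-invariant metric $g$ satisfies $\tr\Ric(g)\ge S_Q(G/H)$. If $Q=-\frac12B$ and $f:[0,\infty)\to[0,\infty)$ is nondecreasing, then
\begin{align*}
\sum_{e_i\in\fm}f(x_i)\Big(\Ric(e_i,e_i)-\frac12\Big)\ge\sum_Iw_I\Big(\frac{\delta_I}2\big(f(x_I^+)-f(x_I^-)\big)+\frac{3\delta_I^2}8f(x_I^-)\Big).
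\end{align*}
\end{lemma}

\begin{proof}
Consider a triple $I=\{1,2,3\}$ with $x_1\ge x_2\ge x_3>0$, and omit $I$ from the notation. We have
\begin{align*}
r_1+r_2+r_3-\frac32&=\frac{(x_1-x_2)^2(x_1+x_2-x_3)+x_3(x_1-x_3)(x_2-x_3)}{2x_1x_2x_3}\\
&\ge\frac{(x_1-x_2)^2+(x_1-x_3)(x_2-x_3)}{2x_1^2}\ge\frac{3\delta^2}8.
\end{align*}
The triples that meet $\fh$ contribute the same amount to $\tr\Ric(g)$ for all $g$, so the first assertion follows.

The quantity $r_1$ decreases in $x_2$, which implies $r_1\ge1-\frac{x_3}{2x_1}$. Also, $r_3\le\frac{x_3}{2x_1}$. Therefore, both $r_1-\frac12$ and $r_1+r_2-1$ are at least $\frac\delta2$. Summation by parts yields
\begin{align*}
\sum_{i=1}^3f(x_i)\Big(r_i-\frac12\Big)\ge\frac\delta2(f(x_1)-f(x_3))+\frac{3\delta^2}8f(x_3).
\end{align*}
A triple with $x_1=x_2>x_3=0$ contributes $f(x_1)$, which obeys the same bound. It remains to note that $\sum_{I\ni i}w_I=1$ when $Q=-\frac12B$.
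\end{proof}

From now on, assume $M$ has finite fundamental group. This means $\fh+[\fg,\fg]=\fg$, so $\fm$ contains no nonzero central elements of $\fg$. Let $K$ be a closed connected subgroup with $H\subset K\ne G$. We have orthogonal decompositions
\begin{align*}
\fk=\fh\oplus\fn,\qquad\fg=\fk\oplus\fp.
\end{align*}
Let $P$ be the projection onto $\fp$, and let $R$ be the Ricci curvature of the normal metric on $G/K$. By~\eqref{Ric_normal}, $R$ is positive-definite on $\fp$. For $\epsilon>0$ less than the smallest eigenvalue of $R$ on $\fp$, define the positive-definite tensor field
\begin{align*}
T_\epsilon=R+\epsilon\,\pr_{\fn}.
\end{align*}
We call $K$ \emph{obstructive} if $T_\epsilon$ is unattainable for some $\epsilon$. We call $K$ \emph{admissible} if $\fp$ contains no nonzero $\Ad(H)$-fixed vectors or $R$ is a multiple of $P$.

Equip $G/K$ with the normal metric, and consider the projection $\pi:(M,g)\to G/K$. Choose an orthonormal basis $(u_a)$ of $\fp$ such that $Pyu_a=y_au_a$. Put $R_a=\langle Ru_a,u_a\rangle$. The sectional curvature $\sigma_{ab}$ of the plane spanned by $u_a$ and $u_b$ in $G/K$ satisfies
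\begin{align*}
\sigma_{ab}=|[u_a,u_b]_{\fk}|^2+\frac14|[u_a,u_b]_{\fp}|^2,\qquad\sum_b\sigma_{ab}=R_a.
\end{align*}

\begin{lemma}\label{lem_Bochner}
Suppose $K$ is admissible and $\Ric(g)=cT_\epsilon$ with $c>0$. Then
\begin{align}\label{Bochner}
\sum_{a<b}\sigma_{ab}(y_a^{s-1}-y_b^{s-1})(y_a-y_b)\le(1-c)\sum_aR_ay_a^s
\end{align}
for every integer $s\ge2$. If $s=2$, one may add $|\nabla d\pi|^2$ to the left-hand side. In particular, $c\le1$.
\end{lemma}

\begin{proof}
Elements $X_1,X_2\in\fm$ generate $\pi$-related Killing fields on $M$ and $G/K$. Applying the Koszul formula for Killing fields~\cite[Lemma~7.27]{AB87} on both spaces, we obtain
\begin{align}\label{Hess}
2\langle\nabla d\pi(X_1,X_2),u\rangle=\big\langle\big([P,\ad u]-[x,\ad(yu)]\big)X_1,X_2\big\rangle,\qquad u\in\fp.
\end{align}
Since $x$ and $y$ commute, the scalar product of the tension field of $\pi$ with $u$ equals $\frac12\tr(y[P,\ad u])$.

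Let us show that $\pi$ is harmonic. Its tension field at the origin is fixed by $\Ad(H)$, so we may assume that $u$ is fixed by $\Ad(H)$ and that $R=\rho P$. The maps $\Ad(\exp tu)$ take $g$ to isometric invariant metrics. The differential of the scalar curvature at $g$ is $-\langle\Ric(g),\cdot\rangle_g$, and hence
\begin{align*}
0=\langle\Ric(g),[x,\ad u]\rangle_g=\tr(y[\Ric(g),\ad u])=c(\rho-\epsilon)\tr(y[P,\ad u]).
\end{align*}
Here we used the facts that $T_\epsilon=(\rho-\epsilon)P+\epsilon\,\pr_{\fm}$ and that $\ad u$ preserves~$\fm$. Thus, the tension field vanishes.

The endomorphism $Y=d\pi\,d\pi^*$ of $\pi^*T(G/K)$ has constant eigenvalues $y_a$. Because $\tr(\nabla_j(Y^{s-2})\nabla_jY)\ge0$, the equality $\Delta\tr Y^{s-1}=0$ implies $\tr(Y^{s-2}\Delta Y)\le0$. We have $d\pi^*u_a=yu_a$. The Weitzenb\"ock formula for the differential of a harmonic map~\cite{ES64} gives
\begin{align*}
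\frac12\tr(Y^{s-2}\Delta Y)=\sum_ay_a^{s-2}\Big(|\langle\nabla d\pi,u_a\rangle|_g^2+\Ric(yu_a,yu_a)-y_a\sum_b\sigma_{ab}y_b\Big).
\end{align*}
It remains to observe that $\Ric(yu_a,yu_a)\ge cR_ay_a^2$ and to symmetrise the last sum.
\end{proof}

\begin{lemma}\label{lem_first}
If $K$ is admissible and $S_Q(G/H)>S_Q(G/K)$, then $K$ is obstructive.
\end{lemma}

\begin{proof}
If $\Ric(g)=cT_\epsilon$, the previous two lemmas yield
\begin{align*}
S_Q(G/H)\le c\tr T_\epsilon\le S_Q(G/K)+\epsilon\dim\fn.
\end{align*}
This is false for small $\epsilon$.
\end{proof}

In the rest of this section and in the next one, $\fg$ is simple, $N=\dim\fg$ and $Q=-\frac12B$. Then $\Theta_{\fg}=2$, and $R=\frac12(1+\Theta_{\fk})\le1$ on $\fp$. If $G/K$ is symmetric, then $R=P$, so $K$ is admissible and $S_Q(G/K)=\dim\fp$.

Given a simple subalgebra $\fa\subset\fg$, define $\kappa(\fa)$ by $B_{\fa}=\kappa(\fa)B|_{\fa}$. Let $\kappa_H$ be the largest value of $\kappa$ on the simple ideals of $\fh$, or~0 if there are none. Formula~\eqref{Ric_normal} implies
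\begin{align}\label{S_normal}
S_Q(G/H)=\frac N2+\frac12\sum_{e_i\in\fh}\big(1+B_{\fh}(e_i,e_i)\big)\ge\frac N2+\Big(\frac12-\kappa_H\Big)\dim\fh.
\end{align}
It also shows that $S_Q(K/H)\ge-\frac14\tr B_{\fk}|_{\fn}$, which is positive unless $[\fk,\fk]\subset\fh$.

Our next lemma estimates the Ricci curvature along the fibres of $\pi$. Let $\phi:\fp\to\fn$ be the linear map such that $u+\phi u$ is $g$-orthogonal to $\fn$ for all $u\in\fp$. The vectors $\tilde u_a=u_a+\phi u_a=yu_a/y_a$ are $g$-orthogonal, and $|\tilde u_a|_g^2=1/y_a$.

\begin{lemma}\label{lem_fibre}
Suppose $\Theta_{\fk}\le\theta$ on $\fp$. Assume that $(1+\eta)^{-1}\le y_a\le1$ for all $a$ and that $|\phi u|_g^2\le\eta|u|^2$ for all $u\in\fp$. Then
\begin{align*}
\tr\Ric(g)|_{\fn}\ge S_Q(K/H)-\frac12\eta(\eta+\theta)\dim\fn.
\end{align*}
\end{lemma}

\begin{proof}
Let $(v_i)$ be an orthonormal basis of $\fn$ with $g(v_i,v_j)=\xi_i\delta_{ij}$. Put
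\begin{align*}
c_{iab}=\langle[v_i,u_a],u_b\rangle,\qquad s_{ij}^a=\langle\phi[v_j,u_a],v_i\rangle,\qquad\ell_{ij}^a=\langle[v_j,\phi u_a],v_i\rangle-s_{ij}^a.
\end{align*}
Then $[v_j,\tilde u_a]=\sum_bc_{jab}\tilde u_b+\sum_i\ell_{ij}^av_i$ modulo $\fh$. We evaluate~\eqref{Ric_gen} at $X=v_i$, using the basis formed by the vectors $v_j/\sqrt{\xi_j}$ and $\sqrt{y_a}\,\tilde u_a$, and discard the nonnegative terms that contain $[\tilde u_a,\tilde u_b]$. Summation over $i$ yields
\begin{align*}
\tr\Ric(g)|_{\fn}\ge\tr\Ric(g|_{K/H})&+\frac12\sum_{i,a,b}c_{iab}^2\Big(1-\frac{y_a}{y_b}\Big)\\
&+\frac12\sum_{a,i,j}y_a(\ell_{ij}^a)^2\frac{\xi_i(\xi_i-\xi_j)}{\xi_j}.
\end{align*}
The first term on the right is at least $S_Q(K/H)$ by Lemma~\ref{lem_trace}. The second one equals $-\frac14\sum c_{iab}^2\frac{(y_a-y_b)^2}{y_ay_b}$, which is at least $-\frac12\eta^2\dim\fn$.

To estimate the third term, fix $a$ and use the identity
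\begin{align*}
\ell_{ij}^2\frac{\xi_i(\xi_i-\xi_j)}{\xi_j}+\ell_{ji}^2\frac{\xi_j(\xi_j-\xi_i)}{\xi_i}=\frac{(\xi_i^2\ell_{ij}+\xi_j^2\ell_{ji})^2}{\xi_i\xi_j(\xi_i+\xi_j)}-\frac{\xi_i\xi_j(\ell_{ij}+\ell_{ji})^2}{\xi_i+\xi_j}.
\end{align*}
Since $\ad(\phi u_a)$ is skew-symmetric, $\ell_{ij}+\ell_{ji}=-s_{ij}-s_{ji}$. By the Cauchy--Schwarz inequality, the expression above is at least $-\xi_is_{ij}^2-\xi_js_{ji}^2$. The third term is thus bounded below by
\begin{align*}
-\frac12\sum_{a,j}|\phi[v_j,u_a]|_g^2=-\frac12\tr(\phi^*x\phi\,\Theta_{\fn}|_{\fp})\ge-\frac12\theta\eta\dim\fn.
\end{align*}
The last step holds because $0\le\phi^*x\phi\le\eta$ and the rank of $\phi$ is at most $\dim\fn$.
\end{proof}

\section{Classical groups of large rank}\label{sec_classical}

In this section, we consider a sequence of spaces with $\fg$ classical and $N\to\infty$. The index of the sequence is suppressed. The symbols $o$ and $O$ refer to this sequence, and our conclusions hold for all but finitely many of its terms.

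The algebra $\fg$ is $\so(V)$, $\su(V)$ or $\ssp(V)$, where $V=\mathbb F^d$ and $\mathbb F$ is $\mathbb R$, $\mathbb C$ or $\mathbb H$. For a subspace $W\subset V$, let $\fg(W)\subset\fg$ be the algebra of the same type acting on $W$. Denote by $\VC$ the standard complex representation of $\fg$ and by $D$ its dimension. The Casimir constant $C_U$ of an irreducible representation $U$ of a simple algebra is normalised to be~1 on the adjoint representation. We need the following standard facts.
\begin{itemize}
\item[(F1)]
If $U$ is nontrivial, then $C_U\ge\frac38$. For the standard representation of a classical algebra, $C_U\to\frac12$ as the rank grows.
\item[(F2)]
There is an absolute constant $C$ with the following property. If $U$ is a nontrivial irreducible complex representation of a simple algebra $\fa$ and $\dim\fa>C\dim U$, then $\fa$ is classical of rank greater than~8, and $U$ is the standard representation or its dual.
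\item[(F3)]
The Killing forms of $\su(m)$, $\so(m)$ and $\ssp(m/2)$ are $2m$, $m-2$ and $m+2$ times the trace form of $\mathbb C^m$. We denote this factor by $\beta_{\fa}$.
\item[(F4)]
The nontrivial summands of $\End\VC$ have Casimir constants $1+o(1)$. The complexification of $S^2\fg$ is the sum of a trivial line, a nontrivial summand of $\End\VC$, and two irreducible representations with Casimir constants $2+o(1)$. We denote the smaller of these two constants by $\lambda$.
\end{itemize}
Facts (F1) and (F2) follow by inspecting the small highest weights, since $C_U$ and $\dim U$ increase with the coefficients of the highest weight. For (F4), see, e.g.,~\cite{LM}.

Let $z$ be a symmetric operator on $\fg$ with orthonormal eigenbasis $(e_i)$ and eigenvalues $z_i$. A bar will denote the arithmetic mean. The quadratic form of the Casimir operator on $S^2\fg$ is
\begin{align*}
\mathcal D(z)=\frac12\sum_l|[\ad e_l,z]|^2=\sum_{i<j}|[e_i,e_j]|^2(z_i-z_j)^2\le2\sum_Iw_I\max_{i,j\in I}(z_i-z_j)^2.
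\end{align*}
By (F1), $\mathcal D(z)\ge\frac38\sum(z_i-\bar z)^2$. Suppose now that $\fh$ acts irreducibly on $\VC$. Then the nontrivial summands of $\End\VC$ contain no $\fh$-fixed vectors. Hence, every $K$ is admissible, and (F4) yields
\begin{align}\label{Poinc_g}
\mathcal D(z)\ge\lambda\sum_i(z_i-\bar z)^2
\end{align}
for $\fh$-invariant $z$. If $z$ is an $\fh$-invariant symmetric operator on $\fp$ with eigenbasis $(u_a)$, we can apply~\eqref{Poinc_g} to the extension of $z-\bar z$ by zero. Provided $\Theta_{\fk}\le\theta$ on $\fp$, the result is
\begin{align}\label{Poinc_p}
\sum_{a<b}|[u_a,u_b]|^2(z_a-z_b)^2\ge(\lambda-\theta)\sum_a(z_a-\bar z)^2.
\end{align}

Finally, let $\fa\subset\fg$ be a subalgebra such that $\VC$ is a multiple of an irreducible $\fa$-module. The Casimir operator of $(\fa,Q)$ acts on $\VC$ as a scalar $\chi$. Taking the trace and using the inequality $|[A,X]|^2\le2|AX|^2+2|XA|^2$ for matrices, we find
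\begin{align}\label{chi}
\chi=\frac{2\dim\fa}{\beta_{\fg}D},\qquad\Theta_{\fa}\le4\chi\quad\text{on}~\fg.
\end{align}

We now give three criteria for $K$ to be obstructive. The first one deals with the symmetric spaces for which Lemma~\ref{lem_first} narrowly fails.

\begin{lemma}\label{lem_sym}
Suppose $G/K$ is symmetric, $[\fk,\fk]$ acts irreducibly on $\fp$, and the centre of $\fk$ has dimension at most~1. Assume $\kappa(\fa)=\frac12+o(1)$ for every simple ideal $\fa$ of $\fk$. If $\kappa_H\le\frac13$, then $K$ is obstructive.
\end{lemma}

\begin{proof}
The equality $\dim\fp=\tr\Theta_{\fk}|_{\fp}=2\dim\fk+\tr B_{\fk}$ shows that $\dim\fp=\frac N2+o(N)$. Suppose $\Ric(g)=cT_\epsilon$ with $\epsilon=\frac1N$. Then $c\le1$ and $\tr\Ric(g)=c(\frac N2+o(N))$. Lemma~\ref{lem_trace} and~\eqref{S_normal} imply $\dim\fh=o(N)$ and $c\to1$. The second part of that lemma with $f=1$ then gives $\sum w_I\delta_I^2=o(N)$.

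Scale $g$ so that the median of the eigenvalues of $x$ is~1, and put $z=x(1+x)^{-1}$. Since $|z_i-z_j|\le\delta_I$ for $i,j\in I$, we have $\mathcal D(z)=o(N)$. Therefore, $\sum(z_i-\bar z)^2=o(N)$ and $\bar z\to\frac12$. It follows that $\fg$ has a subspace $E$ of codimension $o(N)$ spanned by eigenvectors of $x$ whose eigenvalues are uniformly $1+o(1)$.

Because $G/K$ is symmetric, $\sum_{a<b}\sigma_{ab}(y_a-y_b)^2$ is the quadratic form of the Casimir operator of $(\fk,-B)$ on $S^2\fp$, evaluated at $PyP$. By (F1) and the irreducibility of $\fp$, it is at least $\frac16\sum(y_a-\bar y)^2$. Lemma~\ref{lem_Bochner} yields
\begin{align*}
|\nabla d\pi|^2+\frac16\sum_a(y_a-\bar y)^2\le o(1)\sum_ay_a^2.
\end{align*}
Hence, $\sum(y_a-\bar y)^2=o(N)\bar y^2$. On the other hand, $\langle yu,u\rangle=1+o(1)$ for unit vectors $u$ in $\fp\cap E$, a subspace of dimension $\frac N2+o(N)$. We conclude that $\bar y\to1$ and $|\nabla d\pi|^2=o(N)$.

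Let $\Pi$ be the projection onto $E$, and let $u$ run over an orthonormal basis of $\fp\cap E$. Formula~\eqref{Hess} implies
\begin{align*}
4|\nabla d\pi|^2\ge(1-o(1))\sum_u\big|\Pi\big([P,\ad u]-[x,\ad(yu)]\big)\Pi\big|^2.
\end{align*}
The norm of $\Pi[x,\ad(yu)]\Pi$ is uniformly $o(1)$, as $x$ is close to the identity on~$E$. The symmetric operator $[P,\ad u]$ equals $(2P-1)\ad u$, so its squared norm is~2. Moreover,
\begin{align*}
\sum_u|[P,\ad u](1-\Pi)|^2\le\tr(\Theta_{\fg}(1-\Pi))=o(N).
\end{align*}
Thus, $4|\nabla d\pi|^2\ge N-o(N)$, which is a contradiction.
\end{proof}

The second criterion applies when $K$ is very small.

\begin{lemma}\label{lem_small}
Suppose $\fh$ acts irreducibly on $\VC$ and $\fh\ne\fk$. Assume $\fk$ is simple of rank at least~2 and $\dim\fk=O(D)$. Then $K$ is obstructive.
\end{lemma}

\begin{proof}
Put $\kappa=\kappa(\fk)$ and $\theta=4\chi$, where $\chi$ is given by~\eqref{chi} with $\fa=\fk$. Then $\Theta_{\fk}\le\theta=O(1/D)$. We claim that
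\begin{align}\label{theta_kappa}
\theta^2\log^2D=o(\kappa).
\end{align}
Let $\omega$ be the highest weight of the $\fk$-module $\VC$ and $C_\omega$ its Casimir constant. Denote by $\varrho$ the half-sum of the positive roots of $\fk$. For a positive root $\alpha$, put $t_\alpha=(\omega,\alpha)/(\varrho,\alpha)$, where the scalar product comes from $B_{\fk}$. Weyl's formula reads $D=\prod(1+t_\alpha)$. Each $t_\alpha$ is a weighted average of the Dynkin labels of $\omega$. Let $t$ be the largest label. Since $(\varrho,\alpha)\le\frac12$,
\begin{align*}
C_\omega=\sum_{\alpha>0}\big(2(\omega,\alpha)^2+(\omega,\alpha)\big)\le\frac12\sum_{\alpha>0}t_\alpha(1+t_\alpha)\le\frac12(1+t)^2\log D.
\end{align*}
Put $r=\min\{\mathop{\mathrm{rank}}\fk,3\}$. Take connected subdiagrams with $1,\ldots,r$ nodes containing the node labelled $t$. The sums of their simple roots are $r$ roots with $t_\alpha\ge t/7$. Thus, $1+t\le7D^{1/r}$. Because $\chi=2\kappa C_\omega$, we obtain
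\begin{align*}
\theta^2/\kappa=8\theta C_\omega=O\big(D^{2/r-2}\dim\fk\,\log D\big).
\end{align*}
If $r=3$, this is $O(D^{-1/3}\log D)$. If $r=2$, then $\dim\fk\le14$, and it is $O(D^{-1}\log D)$. Formula~\eqref{theta_kappa} follows.

Suppose $\Ric(g)=cT_\epsilon$ with $\epsilon=\frac\kappa4$. We have $T_\epsilon\le\frac12(1+\theta)$, $c\le1$ and $\tr\Ric(g)\ge\frac n2$. Hence, $1-c\le\theta$. Let $s$ be the integer part of $1/(100\theta)$. Apply Lemma~\ref{lem_trace} with $f(t)=t^s$, and note that
\begin{align*}
\delta_I\big((x_I^+)^s-(x_I^-)^s\big)\ge\frac1s\big((x_I^+)^{s/2}-(x_I^-)^{s/2}\big)^2.
\end{align*}
For $z=x^{s/2}$, this gives $\mathcal D(z)\le2s\theta\tr z^2$. Similarly,~\eqref{Bochner} gives
\begin{align*}
\frac1{4s}\sum_{a<b}|[u_a,u_b]|^2\big(y_a^{s/2}-y_b^{s/2}\big)^2\le\theta\sum_ay_a^s.
\end{align*}
By~\eqref{Poinc_g} and~\eqref{Poinc_p}, each of the two arrays $(x_i^{s/2})$ and $(y_a^{s/2})$ has variance at most $\frac1{25}$ of its mean square. Chebyshev's inequality shows that at least $\frac56$ of the entries of each array are no less than half its mean, and hence no less than $\frac1{2N}$ times its maximum.

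Put $\gamma=(2N)^{2/s}=1+O(\theta\log D)$, and scale $g$ so that $\max y_a=1$. The eigenvectors of $x$ with $x_i\ge\gamma^{-1}\max x_j$ span a space of dimension at least $\frac56N$. The vectors $u_a$ with $y_a\ge\gamma^{-1}$ span a space of dimension at least $\frac56\dim\fp\ge\frac5{12}N$. These spaces have a common unit vector $u$, and
\begin{align*}
\gamma^{-1}\le\langle yu,u\rangle\le\gamma/\max x_j.
\end{align*}
Thus, $x\le1+\eta$ with $\eta=\gamma^2-1=O(\theta\log D)$.

For every $u\in\fp$, we have $|u|_g^2=|u+\phi u|_g^2+|\phi u|_g^2$ and $|u+\phi u|_g\ge|u|$. The hypotheses of Lemma~\ref{lem_fibre} are therefore satisfied. Since $S_Q(K/H)\ge\frac\kappa2\dim\fn$, we obtain
\begin{align*}
\frac\kappa4\ge c\epsilon\ge\frac\kappa2-O(\theta^2\log^2D),
\end{align*}
which contradicts~\eqref{theta_kappa}.
\end{proof}

The third criterion will be used for tensor products.

\begin{lemma}\label{lem_diag}
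Suppose $\fh$ acts irreducibly on $\VC$, the space $\fn$ is nonzero, and the $\fh$-modules $\fn$ and $\fp$ have no irreducible summands in common. Assume $\theta_-\le\Theta_{\fk}\le\theta_+$ and $\Theta_{\fn}\le\theta_{\fn}$ on $\fp$, where $\theta_-\ge0$. Let $\kappa_0\in[0,\frac12)$ be such that $-B_{\fk}+\kappa_0B$ is positive-definite on $\fn$. If
\begin{align}\label{cond_diag}
\frac{\lambda-\theta_+}4\ge\theta_{\fn}\,\frac{1-2\kappa_0}{1-\kappa_0}\,\frac{1+\theta_+}{1+\theta_-},
\end{align}
then $K$ is obstructive.
\end{lemma}

\begin{proof}
Suppose $\Ric(g)=cT_\epsilon$. The operator $x$ preserves $\fn$ and $\fp$. We may thus assume that the basis $(e_i)$ contains the vectors $u_a$ and that $y_a=1/x_a$. Scale $g$ so that $\sum R_a(1-y_a^2)=0$. Then
\begin{align*}
\Phi:=\sum_{e_i\in\fn}\Ric(e_i,e_i)+\sum_a(1-y_a^2)\big(\Ric(u_a,u_a)-R_a\big)=c\epsilon\dim\fn\le\epsilon\dim\fn.
\end{align*}
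It suffices to bound $\Phi$ below by a positive number independent of $g$ and~$\epsilon$.

We expand $\Phi$ by means of~\eqref{Ric_triples}. A triple $I\ni a$ contributes $w_I$ to $R_a$ if it meets $\fk$, and $\frac12w_I$ otherwise. The triples contained in $\fk$ contribute $\tr\Ric(g|_{K/H})\ge S_Q(K/H)$ to $\Phi$. Those with one vector in $\fh$ and two vectors $u_a,u_b$ in $\fp$ contribute nothing, and they have $y_a=y_b$ if $w_I\ne0$.

Consider a triple $I=\{1,2,3\}$ contained in $\fp$. We know that $\sum(r_a-\frac12)\ge0$. Also, $y_1^2r_1\le\frac12y_2y_3$, and likewise for the other indices. Therefore,
\begin{align*}
\sum_{a=1}^3(1-y_a^2)\Big(r_a-\frac12\Big)\ge\frac14\sum_{1\le a<b\le3}(y_a-y_b)^2.
\end{align*}

Finally, consider $I=\{i,a,b\}$ with $e_i\in\fn$. Put $\tau=x_i/(x_a+x_b)$. A direct computation shows that
\begin{align*}
r_i&+(1-y_a^2)(r_a-1)+(1-y_b^2)(r_b-1)\\
&=2\tau^2-2\tau(1-y_ay_b)+\frac{(y_a-y_b)^2}2\bigg(\tau+\frac1\tau+\frac{(\tau-1)^2(\tau+1)}{\tau y_ay_b}\bigg).
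\end{align*}
This is at least $(y_a-y_b)^2-\frac12t^2$, where $t=\max\{1-y_ay_b,0\}$. Set
\begin{align*}
\nu_a=\max\{1-y_a,0\},\qquad\mu=\frac{\kappa_0}{2(1-\kappa_0)}\in\Big[0,\frac12\Big).
\end{align*}
Since $t\le\min\{1,\nu_a+\nu_b\}$, we have $\frac12t^2\le\mu+(1-2\mu)(\nu_a^2+\nu_b^2)$.

Write $\kappa_i=-\frac12B_{\fk}(e_i,e_i)$ for $e_i\in\fn$. The triples of the last kind have total weight $\sum(1-\kappa_i)$, and $S_Q(K/H)\ge\frac12\sum\kappa_i$. Adding up all the contributions and using~\eqref{Poinc_p}, we find
\begin{align}\label{Phi}
\Phi\ge\sum_{e_i\in\fn}\frac{\kappa_i-\kappa_0}{2(1-\kappa_0)}+\frac{\lambda-\theta_+}4\sum_a(y_a-\bar y)^2-\theta_{\fn}\frac{1-2\kappa_0}{1-\kappa_0}\sum_a\nu_a^2.
\end{align}
Let $y_*=\sum R_ay_a/\sum R_a$. Our normalisation implies $y_*\le1$, so $\nu_a\le|1-y_*y_a|$. It also implies the equality in the chain
\begin{align*}
\sum_aR_a\nu_a^2\le\sum_aR_a(1-y_*y_a)^2=\sum_aR_a(y_a-y_*)^2\le\sum_aR_a(y_a-\bar y)^2.
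\end{align*}
As $1+\theta_-\le2R_a\le1+\theta_+$, condition~\eqref{cond_diag} shows that the last two terms in~\eqref{Phi} have a nonnegative sum. The first term is positive and independent of $g$ and~$\epsilon$.
\end{proof}

To apply these criteria, we need to control the number $\kappa_H$.

\begin{lemma}\label{lem_kappa}
Let $\fa\subset\fg$ be a simple subalgebra. Denote by $W\subset V$ the orthogonal complement of the space of $\fa$-fixed vectors, and put $t=\dim W/\dim V$. Then either $\fa=\fg(W)$ and $\kappa(\fa)=t+o(1)$, or $\kappa(\fa)\le\frac t2+o(1)$. The error terms are uniform in $\fa$.
\end{lemma}

\begin{proof}
Comparing trace forms, we obtain
\begin{align*}
\frac1{\kappa(\fa)}=\beta_{\fg}\sum_U\frac{C_U\dim U}{\dim\fa},
\end{align*}
where $U$ runs over the nontrivial irreducible summands of $\VC$. If $\dim\fa\le C\dim U$ for some $U$, then $\kappa(\fa)=O(1/D)$ by (F1). Otherwise, (F2) shows that these summands are $k$ copies of the standard representation $\mathbb C^m$ or its dual. In this case, $km=tD$ and $\kappa(\fa)=\beta_{\fa}/(k\beta_{\fg})$. If $k\ge2$, then (F3) yields $\kappa(\fa)\le2t/k^2+o(1)\le\frac t2+o(1)$. If $k=1$, then either $\fa=\fg(W)$, or $\fg$ is special unitary and $\fa$ is orthogonal or symplectic. In both cases, the assertion follows from (F3).
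\end{proof}

\section{Proof of the main result}\label{sec_proof}

If $H$ is maximal, all nonzero positive-semidefinite tensor fields are attainable by~\cite[Theorem~1.1]{AP16}. If $M$ has infinite fundamental group, no positive-definite tensor field is attainable by Myers's theorem.

Suppose $M$ is of Berger type, and write $\fm=\fm_1\oplus\fm_2$ with $\dim\fm_1=1$. Then $\fh\oplus\fm_1$ is a subalgebra, and $[\fm_1,\fm_2]\ne0$ because $\fm_1$ is not central. In this situation, the criterion in~\cite[Proposition~3.1]{AP16} says that a nonzero positive-semidefinite $T$ is attainable if and only if $T|_{\fm_1}\ne0$. Thus, all positive-definite tensor fields are attainable, but some positive-semidefinite ones are not.

To prove Theorem~\ref{thm_main}, it remains to produce an unattainable positive-definite tensor field when $M$ has finite fundamental group, $H$ is not maximal, and $M$ is not of Berger type. Write $\fg=\fz\oplus\fg_1\oplus\cdots\oplus\fg_r$, where $\fz$ is the centre and the ideals $\fg_i$ are simple. We have $r\ge1$. Effectiveness means that $\fh$ contains no nonzero ideals of~$\fg$.

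\begin{proposition}\label{prop_nonsimple}
If $M$ has finite fundamental group, $r\ge2$ and $H$ is not maximal, then some positive-definite tensor field is unattainable.
\end{proposition}

\begin{proof}
We first find an admissible $K$ whose Lie algebra contains one of the ideals~$\fg_i$. Suppose the projection $\fh_1$ of $\fh$ to $\fg_1$ is not all of $\fg_1$. Let $\fk_1$ be the normaliser of $\fh_1$ in $\fg_1$ if $\fh_1\ne0$, and a proper symmetric subalgebra of $\fg_1$ otherwise. Then $\fk=\fz\oplus\fk_1\oplus\fg_2\oplus\cdots\oplus\fg_r$ has the required properties.

We may thus assume that $\fh$ projects onto every $\fg_i$. Its centraliser is then $\fz$, so every $K$ is admissible. It suffices to show that $\fh+\fg_i\ne\fg$ for some~$i$. Suppose this is false. The intersections $\fh\cap\fg_i$ and the centre of $\fh$ are ideals of $\fg$, so they vanish. Hence, $\fh\cong\fg/\fg_1$ and $\fz=0$. The algebra $\fh$ is the graph of a homomorphism from $\fg_2\oplus\cdots\oplus\fg_r$ onto $\fg_1$. Its kernel is an ideal of $\fg$ contained in $\fh$, so $r=2$ and $\fh$ is a diagonal. But then $H$ is maximal.

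Now suppose $\fg_i\subset\fk$. Let $Q_t$ be obtained from $Q$ by multiplying it by $t>0$ on $\fg_i$. The space $\fp$ and the normal metric on $G/K$ do not depend on $t$. Choose $X\in\fg_i$ outside $\fh+\fz$. This is possible, since otherwise $\fg_i=[\fg_i,\fg_i]\subset\fh$. The component $X_t$ of $X$ that is $Q_t$-orthogonal to $\fh$ satisfies $Q_t(X_t,X_t)\le tQ(X,X)$. At the same time, $-B(X_t,X_t)$ is bounded away from~0, because $X_t\in X+\fh$. By~\eqref{Ric_normal}, $S_{Q_t}(G/H)\to\infty$ as $t\to0$. Lemma~\ref{lem_first} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_main}]
In view of Proposition~\ref{prop_nonsimple}, we may assume $r=1$. The semisimple part of $G$ acts transitively on $M$. The projection $\fl$ of $\fh$ to $\fg_1$ is the sum of $\fh\cap\fg_1$ and a central ideal of $\fl$. The $G$-invariant tensor fields on $M$ correspond to the $\fl$-invariant bilinear forms on $\fg_1/(\fh\cap\fg_1)$.

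Our problem depends only on the Lie algebras involved, so we rename $\fg_1$ and $\fh\cap\fg_1$ as $\fg$ and $\fh$. Thus, $\fg$ is simple, $[\fl,\fl]\subset\fh\subset\fl\ne\fg$, and we consider $\fl$-invariant metrics and tensor fields. Every $\fk$ chosen below contains $\fl$, which makes $T_\epsilon$ invariant under~$\fl$. If $\fh$ is maximal in $\fg$, then $\fl=\fh$ and the original subgroup $H$ is maximal.

Suppose there is a sequence of spaces with $n\to\infty$ that violate the theorem. Passing to subsequences, we may assume that $\fg$ is classical of a fixed type and that all the terms fall into the same one of the cases below. In each case, we show that $\fh$ is maximal, or $M$ is of Berger type, or some $T_\epsilon$ is unattainable. Put $f=\dim_{\mathbb R}\mathbb F$, so that $N=(\frac12+o(1))fd^2$. Every simple ideal of $\fh$ is an ideal of $\fl$, so the subspace $W$ from Lemma~\ref{lem_kappa} is $\fl$-invariant for such an ideal.

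\medskip
\emph{Case 1: the $\fl$-module $V$ has at least three irreducible summands.} Let $V_1$ be a nonzero invariant subspace of the smallest dimension $p$, and let $\fk$ be its stabiliser. Then $G/K$ is symmetric, $p\le d/3$, and
\begin{align*}
S_Q(G/K)=fp(d-p)\le\Big(\frac49+o(1)\Big)N.
\end{align*}
If $\kappa_H\le0.55$, then $S_Q(G/H)\ge0.45N$ by~\eqref{S_normal}, and Lemma~\ref{lem_first} applies. Otherwise, Lemma~\ref{lem_kappa} provides an ideal $\fg(W)$ of $\fh$ with $\kappa(\fg(W))>0.55$. Put $q'=\dim W$ and $p'=d-q'<q'$. Since $W$ is irreducible, $W^\perp$ is reducible, and so $p\le p'/2$. The block $\Hom(W^\perp,W)$ of $\fg$ lies in $\fm$. By (F1), we have $\Theta_{\fh}>\frac12$ on this block. Formula~\eqref{Ric_normal} gives
\begin{align*}
S_Q(G/H)>\frac34fp'q'\ge f\frac{p'}2\Big(d-\frac{p'}2\Big)\ge fp(d-p),
\end{align*}
and Lemma~\ref{lem_first} applies again.

\medskip
\emph{Case 2: the $\fl$-module $V$ is the orthogonal sum of two irreducible summands $V_1$ and $V_2$.} Let $\fk$ be the stabiliser of $V_1$. Then $G/K$ is symmetric and $\fp=\Hom(V_1,V_2)$.

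Suppose first that $\fh$ contains $\fg(V_j)$ for some $j$ with $\dim V_j\ge d/3$, say, for $j=2$. The $\fg(V_2)$-submodules of $\fp$ are the spaces $\Hom(V',V_2)$ with $V'\subset V_1$. Hence, $\fp$ is irreducible under $\fl$. Moreover, $\fg(V_2)$ acts trivially on $\fn$ and has no fixed vectors in $\fp$. Every $\fl$-invariant metric, suitably scaled, thus satisfies the hypotheses of Lemma~\ref{lem_fibre} with $\eta=0$. If $\Ric(g)=cT_\epsilon$, we obtain $\epsilon\dim\fn\ge S_Q(K/H)$. This is impossible for small $\epsilon$ unless $[\fk,\fk]\subset\fh$. In the latter case, either $\fh=\fk$ is maximal, or $\fn$ is the one-dimensional centre of $\fk$ and $M$ is of Berger type.

Now suppose $\fh$ contains no such $\fg(V_j)$. Lemma~\ref{lem_kappa} gives $\kappa_H\le\frac12+o(1)$, so $S_Q(G/H)\ge\frac N2-o(N)$. We may assume $\dim V_1/d$ converges to some~$t$. Then $S_Q(G/K)=(2t(1-t)+o(1))N$, and Lemma~\ref{lem_first} applies if $t\ne\frac12$.

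Let $t=\frac12$, and consider a simple ideal $\fa$ of $\fh$. If $\fa$ acts trivially on $V_1$ or $V_2$, then $\kappa(\fa)\le\frac14+o(1)$ by Lemma~\ref{lem_kappa}. Otherwise, its images $\fa_j\subset\fg(V_j)$ satisfy $\kappa(\fa_j)\le\frac12+o(1)$, and $\kappa(\fa)^{-1}=\kappa(\fa_1)^{-1}+\kappa(\fa_2)^{-1}$. Thus, $\kappa_H\le\frac14+o(1)$, and Lemma~\ref{lem_sym} applies.

\medskip
\emph{Case 3: the $\fl$-module $V$ is irreducible, but $\VC$ is not.} Here $\mathbb F\ne\mathbb C$. The commutant of $\fl$ in $\End_{\mathbb F}V$ is a real division algebra of dimension greater than~1, and its Hermitian elements are real scalars. It therefore contains some $J\in\fg$ with $J^2=-1$. Let $\fk=\mathfrak u(m)$ be the centraliser of $J$, where $m=D/2$. Then $G/K$ is symmetric, $\su(m)$ acts irreducibly on $\fp$, and $\kappa(\su(m))=\frac12+o(1)$.

If $\su(m)\subset\fh$, then $\fh$ is maximal or $M$ is of Berger type. Otherwise, the simple ideals of $\fh$ are proper subalgebras of $\su(m)$ without fixed vectors in $\mathbb C^m$. Lemma~\ref{lem_kappa}, applied to $\su(m)$ in place of $\fg$, yields $\kappa_H\le\frac14+o(1)$. Lemma~\ref{lem_sym} shows that $K$ is obstructive.

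\medskip
In the remaining cases, $\VC$ is irreducible under $\fl$. By Schur's lemma, $\fl$ is semisimple, and so $\fl=\fh$.

\medskip
\emph{Case 4: the module $\VC$ is irreducible, and $\fh$ is simple.} If $\fh$ is not maximal, choose any $\fk$ strictly between $\fh$ and $\fg$. It is semisimple by Schur's lemma. In fact, it is simple, because the tensor product of two nontrivial representations of $\fh$ is reducible. Its rank is at least~2. If $\dim\fk\le CD$, then Lemma~\ref{lem_small} applies. Otherwise, (F2) shows that $\fg=\su(D)$ and $\fk$ is $\so(D)$ or $\ssp(D/2)$. Lemma~\ref{lem_kappa}, applied to $\fk$, gives $\kappa_H\le\frac14+o(1)$, and Lemma~\ref{lem_sym} applies.

\medskip
\emph{Case 5: the module $\VC$ is irreducible, and $\fh$ is not simple.} Write $\fh=\fh_1\oplus\fh_2$ and $\VC=U_1\otimes U_2$, where $\fh_1$ is the simple ideal with the smallest tensor factor. Then $m_j=\dim U_j$ satisfy $2\le m_1\le m_2$, and $m_2\to\infty$. Let $\fk_1$ and $\fk_2$ be the centralisers of $\fh_2$ and $\fh_1$ in $\fg$. If $\fg=\su(D)$, then $\fk_j=\su(U_j)$. Otherwise, $\fk_j$ is the orthogonal or symplectic algebra of $U_j$. Both $\fk_1$ and $\fk_2$ are semisimple, and $\fk_2$ is simple.

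Formula~\eqref{chi} shows that $\Theta_{\fk_1}=O(m_2^{-2})=o(1)$. By (F3),
\begin{align*}
\kappa:=\kappa(\fk_2)=(1+o(1))m_1^{-2}\le\frac14+o(1).
\end{align*}
The irreducible $\fk_2$-submodules of $\fg\otimes\mathbb C$ occur in $\End U_2$. By (F4), the operator $\Theta_{\fk_2}$ equals $2\kappa+o(1)$ on the nontrivial ones, that is, on the orthogonal complement of~$\fk_1$.

Suppose $\fh_1\ne\fk_1$, and put $\fk=\fk_1\oplus\fh_2$. The algebra $\fh_2$ acts trivially on $\fn\subset\fk_1$ and has no fixed vectors in $\fp$. We can use Lemma~\ref{lem_diag} with $\kappa_0=\theta_-=0$, $\theta_+=\frac12+o(1)$ and $\theta_{\fn}=o(1)$. Condition~\eqref{cond_diag} is clearly satisfied.

Suppose $\fh_1=\fk_1$ and $\fh_2\ne\fk_2$, and put $\fk=\fk_1\oplus\fk_2$. Now $\fh_1$ acts trivially on $\fn\subset\fk_2$ and has no fixed vectors in $\fp$. We can take $\kappa_0=(1-\frac1N)\kappa$, while $\theta_-$, $\theta_+$ and $\theta_{\fn}$ are $2\kappa+o(1)$. The difference between the two sides of~\eqref{cond_diag} is
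\begin{align*}
\frac{1-\kappa}2-\frac{2\kappa(1-2\kappa)}{1-\kappa}+o(1)=\frac{(1-3\kappa)^2}{2(1-\kappa)}+o(1)\ge\frac1{32}+o(1).
\end{align*}
Thus, Lemma~\ref{lem_diag} applies.

Finally, suppose $\fh=\fk_1\oplus\fk_2$. Then both $\fk_j$ are simple, and in particular, neither is $\so(4)$. According to Dynkin~\cite[Theorems~1.3 and~1.4]{ED57}, the tensor product subalgebras $\su\oplus\su\subset\su$, $\so\oplus\so\subset\so$, $\ssp\oplus\ssp\subset\so$ and $\so\oplus\ssp\subset\ssp$ are maximal when both factors are simple. Hence, $\fh$ is maximal.

\medskip
The five cases are exhaustive, so a sequence of counterexamples with $n\to\infty$ cannot exist.
\end{proof}

\section{What if the dimension is small?}\label{sec_small}

The results of Section~\ref{sec_general} hold in all dimensions. They suffice to remove the restriction on $n$ for left-invariant metrics on Lie groups.

\begin{proposition}\label{prop_groups}
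Suppose $H$ is trivial. Every positive-definite left-invariant tensor field on $G$ is attainable if and only if $G$ is $SU(2)$ or $SO(3)$.
\end{proposition}

\begin{proof}
The ``if'' part is due to Hamilton~\cite{RH84}; see also~\cite{TB19}. For the converse, Theorem~\ref{thm_main} and Myers's theorem allow us to assume that $\fg$ is simple. Let $Q=-\frac12B$. If $N>3$, then $G$ has a subgroup $K$ such that $G/K$ is isotropy irreducible and $\dim\fp\le N/2$. Indeed, up to coverings, one can take for $G/K$ a real, complex or quaternionic projective space when $\fg$ is classical. For exceptional $\fg$, one can take $G_2/SU(3)$, $F_4/Spin(9)$, $E_6/F_4$, $E_7/E_6U(1)$ or $E_8/E_7Sp(1)$. Such a subgroup is admissible.

Suppose $\Ric(g_\epsilon)=c_\epsilon T_\epsilon$ for all small $\epsilon$. Then $c_\epsilon\le1$ and $\tr\Ric(g_\epsilon)\le\frac N2+\epsilon N$. Lemma~\ref{lem_trace} implies $\sum w_I\delta_I^2\to0$ as $\epsilon\to0$. Scale $g_\epsilon$ so that the largest eigenvalue of $x$ is~1. Then $\mathcal D(x)\to0$, where $\mathcal D$ is defined as in Section~\ref{sec_classical}. Since $\fg$ is simple, $\mathcal D$ is positive-definite on traceless symmetric operators, so $g_\epsilon\to Q$. Hence, $\Ric(g_\epsilon)\to\frac12Q$. This is impossible, because $\Ric(g_\epsilon)\le\epsilon Q$ on~$\fk$.
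\end{proof}

\begin{remark}
Positive-semidefinite tensor fields of rank~2 on $SU(2)$ are unattainable; see~\cite{TB19}. Therefore, the first statement of Theorem~\ref{thm_main} holds for trivial $H$ in all dimensions.
\end{remark}

\begin{remark}
The spaces we have not treated are those where $H$ is nontrivial and $[\fg,\fg]$ is exceptional or classical of bounded rank. We expect that Theorem~\ref{thm_main} holds for them as well, but we have not proved this. Lemma~\ref{lem_first} covers some of them. For the rest, one would need substitutes for the lemmas of Section~\ref{sec_classical} with good explicit constants.
\end{remark}

\end{document}
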